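\documentclass[reqno,10pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Quot}{Q}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{A Short Proof of Local--to--Global Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm, Decker, Laplagne, Pfister, Steenpa{\ss}, and Steidel showed that the
normalization $\overline{A}$ of a reduced ring $A$ is a sum of rings which can
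be computed independently, one for each stratum of the singular locus. We give
a shorter proof of their theorem. It consists in choosing one associated prime
of $\overline{A}/A'$, where $A'$ is the ring computed for a stratum. Neither the
conductor nor the normality criterion of Grauert and Remmert is needed, and that
criterion comes out as a special case. The same argument identifies the ring
$A'$ explicitly.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Computing the normalization $\overline{A}$ of a reduced affine algebra $A$ is a
basic task of constructive algebraic geometry. The algorithm of de Jong
\cite{deJong98, DGPJ} and its refinement by Greuel, Laplagne, and Seelisch
\cite{GLS} solve it by passing repeatedly to the endomorphism ring of a radical
ideal. A criterion of Grauert and Remmert \cite{GR} guarantees that the process
stops only at $\overline{A}$. For orders in number fields, the corresponding
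result at a single prime is the theorem of Pohst and Zassenhaus (see
\cite[Section 6.1]{Cohen}).

In \cite{BDLPSS}, the computation is split into independent parts. The singular
locus is divided into strata $V$, and the process is run once for each stratum,
starting from an ideal $L_V$. The main theorem of that paper
\cite[Propositions 3.2 and 3.3]{BDLPSS} says that the ring obtained for $V$
agrees with $\overline{A}$ locally at every prime in $V$, and that these rings
add up to $\overline{A}$. The substance lies in the first assertion. It is
proved in \cite{BDLPSS} by localizing the whole situation and checking the
hypotheses of the Grauert and Remmert criterion. The later accounts known to us,
\cite[Proposition 2.11]{BDS} and \cite{BDLP2}, rely on this proof.

The purpose of this note is to give a direct proof. If an intermediate ring $A'$
differs from $\overline{A}$ at a prime in $V$, then an associated prime of
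$\overline{A}/A'$ provides an element of $\overline{A}\setminus A'$ which the
next step of the algorithm adjoins. So the algorithm cannot have stopped at
$A'$. The two lemmas we use are classical, and we prove both. The use of
associated primes is modelled on the textbook proof of Serre's criterion (see
\cite[Section 11.2]{Eis}); associated primes of $\Hom_A(J,J)/A$ also occur in
\cite[Section 3]{BDS}, for a different purpose. Our contribution is the
observation that this device gives the stratified theorem at once, without a
prior normality criterion. The modular methods of \cite{BDLPSS} are a separate
topic and are not treated here.

Section \ref{sect:chain} contains the two lemmas and describes the chain of
rings which the algorithm produces. In Section \ref{sect:local}, we prove the
theorem, compare the proof with the earlier one, and determine the ring computed
for each stratum.

\section{The Chain of Endomorphism Rings}\label{sect:chain}

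Throughout, $A$ is a reduced Noetherian ring, $\Quot(A)$ is its total ring of
fractions, and $\overline{A}$ is the integral closure of $A$ in $\Quot(A)$. For
an $A$--module $M$ and $P\in\Spec(A)$, we let $M_P$ be the localization of $M$
at $A\setminus P$. By $N(A)$ and $\Sing(A)$ we mean the sets of primes $P$ for
which $A_P$ fails to be normal and regular, respectively.

We use two standard facts. First, $\overline{A}_P$ is the normalization of
$A_P$. Indeed, integral closure commutes with localization
\cite[Proposition 4.13]{Eis}, and $\Quot(A)_P=\Quot(A_P)$ since $\Quot(A)$ is a
finite product of fields. Second, regular local rings are normal
\cite[Theorem 19.4]{Mat}. Thus,
\begin{equation}\label{eq:locus}
\{P\in\Spec(A)\mid A_P\neq\overline{A}_P\}=N(A)\subseteq\Sing(A).
\end{equation}

\begin{defn}
An \emph{intermediate ring} is a ring $A'$ with
$A\subseteq A'\subseteq\overline{A}$. Given $x\in\overline{A}$, its \emph{ideal
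of denominators} in $A'$ is
\[
(A':x)=\{a\in A'\mid ax\in A'\}.
\]
\end{defn}

Let $A'$ be a Noetherian intermediate ring, and let $J'\subseteq A'$ be an ideal
which contains a non--zerodivisor $g$ of $A$. An endomorphism $\varphi$ of $J'$
satisfies $g\varphi(a)=a\varphi(g)$ for all $a\in J'$, so it is multiplication
by $\varphi(g)/g$. As $g$ is a unit in $\Quot(A)$, we may identify
\[
\Hom_{A'}(J',J')=\{x\in\Quot(A)\mid xJ'\subseteq J'\}.
\]
This is again an intermediate ring: since $J'$ is finitely generated and
contains $g$, the determinant trick shows that each such $x$ is integral over
$A'$. The equality $A'=\Hom_{A'}(J',J')$ means that every endomorphism of $J'$
is multiplication by an element of $A'$.

Our first lemma is a computation which goes back to Grauert and Remmert (see
\cite{deJong98} and \cite[Section 3.6]{GP}).

\begin{lem}\label{lem:radical}
Let $A'$ be an intermediate ring, let $J'\subseteq A'$ be a radical ideal, and
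let $x\in\overline{A}$. If $xJ'\subseteq A'$, then $xJ'\subseteq J'$.
\end{lem}

\begin{proof}
Write $x^n=\sum_{i=1}^n c_ix^{n-i}$ with $c_i\in A$. If $a\in J'$, then
$ax\in A'$ and $(ax)^n=\sum_{i=1}^n c_ia^i(ax)^{n-i}\in J'$. Hence, $ax\in J'$.
\end{proof}

The second lemma is the usual existence statement for associated primes (see
\cite[Section 6]{Mat}), applied to $\overline{A}/A'$.

\begin{lem}\label{lem:prime}
Let $A'$ be a Noetherian intermediate ring, and let $S\subseteq A'$ be
multiplicatively closed, with $1\in S$. Every ideal of denominators which avoids
$S$ is contained in a prime ideal of denominators which avoids $S$.
\end{lem}

\begin{proof}
Enlarge the given ideal to an ideal of denominators $Q=(A':x)$ which is maximal
among those avoiding $S$. Let $a,b\in A'$ with $ab\in Q$ and $b\notin Q$. Then
$(A':ax)$ contains $Q$ and $b$, so it contains some $s\in S$. That is,
$a\in(A':sx)$. But $(A':sx)$ contains $Q$ and avoids $S$, so it equals $Q$.
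\end{proof}

Now fix an ideal $L\subseteq A$ containing a non--zerodivisor $g$. Applied to
$(L,g)$, the algorithm of \cite{GLS} computes the intermediate rings
\begin{equation}\label{eq:chain}
A_0=A,\qquad A_{i+1}=\Hom_{A_i}(J_i,J_i),\quad\text{where }J_i=\sqrt{LA_i}.
\end{equation}
Since $LA_{i+1}\subseteq J_iA_{i+1}\subseteq A_i$, induction gives
\begin{equation}\label{eq:denominator}
L^iA_i\subseteq A.
\end{equation}
In particular, $g^iA_i$ is an ideal of $A$, so $A_i$ is module--finite over $A$
and Noetherian. We say that the chain \emph{stops} at $A_m$ if $A_{m+1}=A_m$. If
$\overline{A}$ is module--finite over $A$, this happens for some $m$.

\section{Normalization via Associated Primes}\label{sect:local}

Following \cite{BDLPSS}, we attach to each $P\in\Sing(A)$ the intersection $L_P$
of all primes in $\Sing(A)$ which are contained in $P$. The \emph{strata} are
the non--empty fibers of the map $P\mapsto L_P$, and $L_V$ denotes the value of
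this map on the stratum $V$. If $\Sing(A)$ is closed, with minimal primes
$P_1,\dots,P_r$, then $L_P=\bigcap_{P_j\subseteq P}P_j$, so there are only
finitely many strata.

We first record how local results are combined. This step is formal, and the
argument is that of \cite[Proposition 3.2]{BDLPSS}. An empty sum of intermediate
rings is understood to be $A$.

\begin{prop}\label{prop:sum}
Let $(A^{(i)})$ be a family of intermediate rings such that, for each
$P\in\Sing(A)$, there is an $i$ with $A^{(i)}_P=\overline{A}_P$. Then
$\sum_iA^{(i)}=\overline{A}$.
\end{prop}

\begin{proof}
The module $\overline{A}/\sum_iA^{(i)}$ is a quotient of $\overline{A}/A$ and of
each $\overline{A}/A^{(i)}$. By \eqref{eq:locus} and the hypothesis, all its
localizations vanish.
\end{proof}

We come to the main point. The following theorem contains
\cite[Proposition 3.3]{BDLPSS}. There, $\overline{A}$ is assumed to be
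module--finite over $A$, so that every intermediate ring is Noetherian.

\begin{thm}\label{thm:main}
Let $A'$ be a Noetherian intermediate ring, let $L\subseteq A$ be an ideal
containing a non--zerodivisor of $A$, and set $J'=\sqrt{LA'}$. Suppose that
\[
A'=\Hom_{A'}(J',J').
\]
Let $P\in\Spec(A)$ be such that
\begin{equation}\label{eq:hyp}
L\subseteq\widetilde{P}\quad\text{for all }\widetilde{P}\in N(A)
\text{ with }\widetilde{P}\subseteq P.
\end{equation}
Then $A'_P=\overline{A}_P$, so that $A'_P$ is normal. In particular, if $L=L_V$
for a stratum $V$, this holds for all $P\in V$.
\end{thm}

\begin{proof}
Suppose that $A'_P\neq\overline{A}_P$. Then there is an $x\in\overline{A}$ for
which $Q=(A':x)$ avoids $A\setminus P$. By Lemma \ref{lem:prime}, we may choose
$x$ so that $Q$ is prime. Set $\widetilde{P}=Q\cap A\subseteq P$.

Every $s\in A$ with $sx\in A$ lies in $Q$, and hence in $\widetilde{P}$.
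Therefore $A_{\widetilde{P}}\neq\overline{A}_{\widetilde{P}}$, that is,
$\widetilde{P}\in N(A)$. By \eqref{eq:hyp}, the prime $Q$ contains $L$, so it
contains $J'$. This means that $xJ'\subseteq A'$. By Lemma \ref{lem:radical},
$x\in\Hom_{A'}(J',J')=A'$. Thus $1\in Q$, a contradiction.

For $L=L_V$ and $P\in V$, condition \eqref{eq:hyp} holds by the definition of
$L_P$, since $N(A)\subseteq\Sing(A)$.
\end{proof}

The correctness of the local--to--global algorithm
\cite[Algorithms 1 and 2]{BDLPSS}, restated here as Algorithm \ref{alg}, follows
immediately.

\begin{algorithm}[H]
\caption{Local--to--global normalization, after \cite{BDLPSS}}
\label{alg}
\begin{algorithmic}[1]
\REQUIRE An affine domain $A$ over a perfect field.
\ENSURE A pair $(U,d)$, with $U$ an ideal of $A$ and
$\overline{A}=\frac{1}{d}U$.
\STATE pick $g\neq0$ in the radical of the Jacobian ideal of $A$;
\STATE find the ideals $L_{V_1},\dots,L_{V_s}$ of the strata;
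\FOR{$i=1,\dots,s$, independently,}
\STATE run \eqref{eq:chain} with $L=L_{V_i}$ until it stops, at
$A^{(i)}:=A_{m_i}$, say;
\ENDFOR
\STATE $d:=g^m$, where $m:=\max\{0,m_1,\dots,m_s\}$;
\RETURN $(\sum_i dA^{(i)},\,d)$;
\end{algorithmic}
\end{algorithm}

\begin{cor}\label{cor:alg}
Suppose that $\overline{A}$ is module--finite over $A$ and that each $L_V$
contains a non--zerodivisor. Then, for each stratum $V$, the chain
\eqref{eq:chain} with $L=L_V$ stops at a ring $A^{(V)}$, and
\[
A^{(V)}_P=\overline{A}_P\ \text{ for all }P\in V,\qquad
\sum_VA^{(V)}=\overline{A}.
\]
In particular, Algorithm \ref{alg} terminates and is correct.
\end{cor}

\begin{proof}
The two equalities follow from Theorem \ref{thm:main} and Proposition
\ref{prop:sum}. For an affine domain over a perfect field, $\overline{A}$ is
module--finite over $A$ by Noether's theorem \cite[Corollary 13.13]{Eis}, and
the Jacobian ideal has vanishing locus $\Sing(A)$ \cite[Section 16.6]{Eis}. As
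$\gen{0}\notin\Sing(A)$, an element $g$ as in Step 1 exists, and it lies in
every $L_V$. Finally, each $dA^{(i)}$ is an ideal of $A$ by
\eqref{eq:denominator}.
\end{proof}

\begin{rem}
The proof of \cite[Proposition 3.3]{BDLPSS} uses
\begin{enumerate}
\item the Grauert and Remmert criterion, whose usual proof is a descent on the
powers of the test ideal (see \cite[Proposition 3.6.5]{GP});
\item the description of the non--normal locus by the conductor, which needs the
finiteness of $\overline{A}$;
\item the comparison of the non--normal loci of $A$ and $A'$;
\item the compatibility of $\Hom$ and of radicals with localization.
\end{enumerate}
Of all this, only Lemma \ref{lem:radical}, the first step in the usual proof of
(1), remains in our argument. The rest is replaced by Lemma \ref{lem:prime}.
\end{rem}

\begin{rem}
Let $A'=A$, and let $L$ be radical and contained in every prime of $N(A)$. Then
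\eqref{eq:hyp} holds for all $P$, and Theorem \ref{thm:main} becomes the
non--trivial implication in the Grauert and Remmert criterion. The test ideals
at a subset $W\subseteq\Spec(A)$ considered in \cite{BDS} satisfy \eqref{eq:hyp}
for all $P\in W$, so \cite[Proposition 2.11]{BDS} is covered, too. Finally,
\eqref{eq:hyp} is preserved when $L$ is made smaller. Hence, as noted in
\cite{BDLPSS}, the algorithm needs only the strata for which $L_V$ is minimal.
\end{rem}

Although it is not needed above, the same argument tells us exactly which ring
is computed. For a singular point $L$ of a curve, this is the minimal local
contribution of \cite{BDLP1, BDLP2}.

\begin{prop}\label{prop:output}
If the chain \eqref{eq:chain} stops at $A_m$, then
\[
A_m=\{x\in\overline{A}\mid L^kx\subseteq A\text{ for some }k\geq0\}.
\]
\end{prop}

\begin{proof}
The inclusion $\subseteq$ is \eqref{eq:denominator}. Suppose that
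$x\in\overline{A}\setminus A_m$ and $L^kx\subseteq A$. Lemma \ref{lem:prime}
with $S=\{1\}$ gives a prime $(A_m:y)$ which contains $(A_m:x)$. This prime
contains $L^k$, and hence $J_m$. By Lemma \ref{lem:radical},
$y\in A_{m+1}=A_m$, which is impossible as $(A_m:y)$ is a proper ideal.
\end{proof}

We end with an example showing that the minimal primes of $\Sing(A)$ cannot
replace the ideals $L_V$, a fact mentioned in \cite{BDLPSS}.

\begin{exmp}
Let $K$ be a field, and let $A=K[x,y,z]=K[X,Y,Z]/\gen{XYZ}$. The elements of
\[
\overline{A}=K[Y,Z]\times K[X,Z]\times K[X,Y]
\]
are triples $f=(f_1,f_2,f_3)$ of polynomials on the coordinate planes. There are
four strata: the three punctured axes, with ideals $\gen{y,z}$, $\gen{x,z}$,
$\gen{x,y}$, and the origin, with ideal $\gen{xy,xz,yz}$. Each of these ideals
contains the non--zerodivisor $xy+xz+yz$.

Let $f$ belong to the ring computed for $L=\gen{x,y}$. By Proposition
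\ref{prop:output}, $x^kf$ and $y^kf$ lie in $A$ for some $k$. So $f_2=f_3$ on
the $X$--axis and $f_1=f_3$ on the $Y$--axis. In particular, $f_1,f_2,f_3$ take
the same value at the origin. By symmetry, this is also true for the rings
computed for the other two axes. Hence, the sum of the three rings does not
contain $(1,0,0)$, and the fourth stratum is needed.
\end{exmp}

\end{document}
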